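\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Euclid's Algorithm on the Pseudotree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We give a short proof of the theorem of Chodounsk\'y, Eskew, and Weinert that antichains have infinite big Ramsey degree in the universal countable homogeneous meet-tree and in its binary version. A pair is colored by the running time of an analogue of Euclid's algorithm, defined from an arbitrary enumeration. One induction shows that every copy realizes every color.
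\end{abstract}

\maketitle

\section{Big Ramsey degrees}

\noindent
We will reprove the main theorem of Chodounsk\'y, Eskew, and Weinert~\cite{CEW}: the incomparable pairs of the homogeneous pseudotree can be colored with infinitely many colors so that no copy of the pseudotree omits a color. Chains behave differently. In the binary pseudotree their big Ramsey degrees are finite~\cite{CDW}, and the results of~\cite{CEW} on points and chains are not treated here.

The only earlier proof we know of is the original one. It partitions the pseudotree into rays and enumerates points and rays together, subject to five conditions. Given a copy, it recursively builds a subcopy which meets each ray in a copy of $\mathbb Q$ or not at all, and then counts oscillations in that subcopy. Our proof needs neither the rays, nor a special enumeration, nor the subcopy. The coloring is given by a two-line recursion, and the induction runs directly in the given copy, on pairs of intervals instead of pairs of points. The whole argument consists of Lemma~\ref{lem:branch} and Theorem~\ref{thm:main}.

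The idea of extending the two members of a pair in turn, each time branching off at a point which is late in the enumeration, is taken from~\cite{CEW}, and our coloring is a close relative of the one used there. Behind both lies Todorcevic's method of oscillation. It also proves Baumgartner's theorem on topological copies of $\mathbb Q$ (see~\cite{Bau} and~\cite[Theorem~6.31]{Tod10}), and it has been applied to Boolean algebras in~\cite{Boolean}. Counting the steps of a walk is familiar from~\cite{Tod87}. No result of these papers is used in the proof.

Big Ramsey degrees were named in~\cite{KPT}; for an overview see~\cite{HZ}. For structures $A$ and $B$, let $\binom{B}{A}$ be the set of \emph{copies} of $A$ in $B$, that is, of substructures isomorphic to $A$. The \emph{big Ramsey degree} $\mathrm d(B:A)$ is the least $\ell\in\omega$ such that every coloring of $\binom{B}{A}$ with finitely many colors takes at most $\ell$ values on $\binom{B'}{A}$ for some $B'\in\binom{B}{B}$. It is $\infty$ when there is no such $\ell$.

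\section{The structure of countable pseudotrees}

\begin{definition}
A \emph{pseudotree} is a partial order in which any two elements $a,b$ have a greatest lower bound $a\wedge b$, and any two elements with a common upper bound are comparable. Its \emph{substructures} are the subsets closed under $\wedge$. It is \emph{binary} if no three pairwise incomparable elements satisfy $x\wedge y=y\wedge z=x\wedge z$.
\end{definition}

Let $\psi_\omega$ be the Fra\"iss\'e limit of the finite pseudotrees, let $\psi_2$ be that of the finite binary pseudotrees, and let $\psi$ stand for either of them.

\begin{definition}
A pseudotree $\varphi$ with at least two elements is \emph{densely branching} if for all $u<v$ in $\varphi$ there are $x,y\in\varphi$ such that
\[
u<x<v,\qquad u<y,\qquad y\wedge v=u.
\]
An \emph{interval} of $\varphi$ is a set $(u,v)=\set{x\in\varphi \mid u<x<v}$, where $u<v$ are in $\varphi$.
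\end{definition}

Every copy of $\psi$ is densely branching, by the extension property of a Fra\"iss\'e limit applied to $\{u,v\}$. A densely branching pseudotree has intervals, and all of them are infinite.

Fix any countable pseudotree $T$ and any enumeration $T=\set{t_n \mid n\in\omega}$. For $x\in T$ and $n\in\omega$ put
\[
\norm{x}=\min\set{i \mid x\le t_i},
\qquad
x\res n=\max\set{x\wedge t_i \mid i\le n}.
\]
The maximum is taken over a finite chain, as all its members lie below $x$. We call $\norm{x}$ the \emph{norm} of $x$. Three facts are immediate from the definitions.
\begin{enumerate}
\item If $x\le y$, then $\norm{x}\le\norm{y}$.
\item Incomparable elements have different norms.
\item $x\res n$ is the greatest $w\le x$ with $\norm{w}\le n$. In particular, it is monotone in both $x$ and $n$.
\end{enumerate}

\begin{lemma}\label{lem:branch}
Let $\varphi$ be a densely branching substructure of $T$. For every interval $J$ of $\varphi$ and every $N\in\omega$ there are $x\in J$ and $y\in\varphi$ such that $y\res N\le x<y$.
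\end{lemma}

\begin{proof}
Let $J=(u,v)$. Pick $x\in J$ different from $v\wedge t_0,\dots,v\wedge t_N$, and pick $y\in\varphi$ with $x<y$ and $y\wedge v=x$. If $y\res N\not\le x$, then $x<y\wedge t_i$ for some $i\le N$. The elements $y\wedge t_i$ and $v\wedge t_i$ are comparable, and their meet is $x\wedge t_i=x$. So one of them equals $x$, a contradiction.
\end{proof}

\section{Euclid's algorithm on antichains}

\noindent
Given two incomparable elements, cut the one of larger norm down to the norm of the other, and repeat until the two are comparable. The color of the pair is the number of steps taken. That is, we define a symmetric function $c\colon T^2\to\omega$ by
\[
c(a,b)=c(b,a)=
\begin{cases}
0 & \text{if $a,b$ are comparable,}\\
c\bigl(a,\,b\res\norm{a}\bigr)+1 & \text{if $a,b$ are incomparable and $\norm{a}<\norm{b}$.}
\end{cases}
\]
By~(2) this covers all pairs, and by~(3) each step lowers the sum of the two norms. Thus $c$ is well defined.

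\begin{theorem}\label{thm:main}
Let $\varphi$ be a densely branching substructure of $T$. For every $\ell\ge1$ there are incomparable $a,b\in\varphi$ with $c(a,b)=\ell$.
\end{theorem}

\begin{proof}
By induction on $\ell\in\omega$ we find intervals $I,J$ of $\varphi$ such that
\begin{equation}\tag{$*$}
c(a,b)=\ell,\quad \norm{b}\le\norm{a},\quad a\not\le b
\qquad\text{for all $a\in I$, $b\in J$.}
\end{equation}
This suffices, since a pair of nonzero color is incomparable. For $\ell=0$ take $u<v<w$ in $\varphi$, and let $I=(v,w)$ and $J=(u,v)$.

Suppose $I,J$ satisfy $(*)$ for $\ell$. Let $N$ be the norm of the upper endpoint of~$I$. Lemma~\ref{lem:branch} gives $x\in J$ and $y\in\varphi$ with $y\res N\le x<y$. Put $K=(x,y)$, and consider any $z\in K$ and $a\in I$. Since $\norm{x}\le\norm{a}\le N$, fact~(3) yields
\[
x\le z\res\norm{a}\le y\res N\le x,
\]
so $z\res\norm{a}=x$. As $z\ne x$, we get $\norm{a}<\norm{z}$, and hence $z\not\le a$. Also $a\not\le z$, for otherwise $a\le z\res\norm{a}=x$, contrary to~$(*)$. Therefore
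\[
c(z,a)=c(a,x)+1=\ell+1,
\]
and $K,I$ satisfy $(*)$ for $\ell+1$.
\end{proof}

Write $\mathrm A$ for the pseudotree $\{a,b,a\wedge b\}$ with $a,b$ incomparable.

\begin{corollary}[Chodounsk\'y, Eskew, Weinert]
There is a coloring of $\binom{\psi}{\mathrm A}$ with $\omega$ colors such that every $\varphi\in\binom{\psi}{\psi}$ realizes all of them. Hence
\[
\mathrm d(\psi_2:\mathrm A)=\mathrm d(\psi_\omega:\mathrm A)=\infty.
\]
Moreover, $\mathrm d(\psi:B)=\infty$ for every finite substructure $B$ of $\psi$ which is not a chain.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $T=\psi$, giving $\{a,b,a\wedge b\}$ the color $c(a,b)-1$. Reducing modulo any $k\ge1$ gives $k$ colors, all realized in every copy of $\psi$.

If $B$ has $m$ elements, color a copy $B'$ of $B$ by the set $\set{c(a,b)\bmod k \mid a,b\in B'}$, which has at most $m^2$ elements. By homogeneity, each incomparable pair in $\varphi\in\binom{\psi}{\psi}$ lies in a copy of $B$ inside $\varphi$. So the colors realized in $\varphi$ cover all $k$ residues, and $\mathrm d(\psi:B)\ge k/m^2$ for every $k$.
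\end{proof}

For comparison with~\cite{CEW}, let $p(a)=\set{\norm{x} \mid x\le a}$. One step of the algorithm deletes from $p(b)$ the numbers above $\max p(a)$, that is, the last block in the oscillation of $p(a)$ and $p(b)$. The sets of constant norm thus play the part of the rays.

\section{The generic $C$-relation}

\noindent
Braunfeld observed that the theorem transfers to $C$-relations; see~\cite[Section~6]{CEW}. We follow his reduction, which now needs only dense branching.

On the set $L$ of leaves of a finite pseudotree $F$, let $C(x;y,z)$ mean $x\wedge y<y\wedge z$. The structures $(L,C)$ so obtained are the finite \emph{$C$-relations}, and we say that $F$ \emph{represents} $L$. They form a Fra\"iss\'e class, as do those represented by binary pseudotrees; see~\cite{AN,BJP}. Let $\mathcal C$ be either of the two limits, and let $\mathrm C_4$ be the $C$-relation represented by the complete binary tree with four leaves.

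\begin{theorem}[Braunfeld]
$\mathrm d(\mathcal C:\mathrm C_4)=\infty$.
\end{theorem}

\begin{proof}
For distinct $x,y\in\mathcal C$ put $[x,y]=\set{z\in\mathcal C \mid \neg C(z;x,y)}$. For $S\subseteq\mathcal C$ let $T(S)$ consist of the sets $[x,y]$ with $x,y\in S$, ordered by reverse inclusion. In any pseudotree representing a finite set which contains the points involved, $z\in[x,y]$ is equivalent to $x\wedge y\le z$. It follows that $[x,y]\supseteq[x',y']$ is equivalent to $x\wedge y\le x'\wedge y'$. So if $F$ represents $L$, we may identify $T(L)$ with the set of meets of distinct leaves of $F$, and $T(L')$ is a substructure of it for each $L'\subseteq L$. Taking directed unions, $T=T(\mathcal C)$ is a countable pseudotree and each $T(S)$ is a substructure of~$T$.

Let $S\in\binom{\mathcal C}{\mathcal C}$. We check that $T(S)$ is densely branching. Given $u<v$ in $T(S)$, take a finite $L\subseteq S$ with $u,v\in T(L)$ and a pseudotree $F$ representing $L$, binary in the binary case. Since $u$ is the meet of two leaves, one of them, say $q$, satisfies $q\wedge v=u$. Insert a node $x$ directly below $v$ and a node $y$ directly below $q$, and attach a new leaf to each. This keeps a binary tree binary. By the extension property the new leaves are realized in $S$, so we obtain $x,y\in T(S)$ with $u<x<v$, $u<y$, and $y\wedge v=u$.

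Each copy of $\mathrm C_4$ splits uniquely into pairs $\{a,b\}$ and $\{a',b'\}$ with $[a,b]$ and $[a',b']$ incomparable. Give it the color $c([a,b],[a',b'])$. Every incomparable pair in $T(S)$ arises in this way from a copy of $\mathrm C_4$ in $S$. By Theorem~\ref{thm:main}, $S$ realizes every positive color, and we finish by reducing modulo $k$ as before.
\end{proof}

\end{document}
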